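\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Every $F$-pure ring is the singular locus of an $F$-pure hypersurface}
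\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete local ring $R$ of characteristic $p>0$ is $F$-pure if and only if it is the quotient of an $F$-pure hypersurface $T$ by its test ideal. The hypersurface can be chosen factorial, with reduced singular locus $\Spec R$, and terminal if the residue field is perfect. Moreover, any given injective Frobenius action on the injective hull $E_R$ can be realized as the natural action on the tight closure of zero in the top local cohomology of $T$. We also prove a global version: every Frobenius split projective scheme over an algebraically closed field is the singular locus of a Frobenius split Calabi--Yau hypersurface with terminal singularities.
\end{abstract}
\maketitle

\section{introduction}

In this note we show that all $F$-pure rings, and all the Frobenius actions that witness their $F$-purity, come from hypersurfaces. By a theorem of Sharp \cite{Sharp}, a local ring $R$ is $F$-pure exactly when the injective hull $E_R$ of its residue field has an injective Frobenius action. If $R$ is Gorenstein, then $E_R$ is the top local cohomology module and has a natural action. In general it has none, and one would like to know where the injective actions come from. Extending work of Enescu \cite{Enescu}, Ma \cite{Ma} obtained one from local cohomology when $R$ is equidimensional, $S_2$, and has a canonical ideal with $F$-pure quotient. He also showed that a Cohen--Macaulay $F$-pure ring need not have such an ideal.

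Our main result, Theorem \ref{main}, gives an answer that applies to every complete $F$-pure ring. Given $R=K[[x_1,\dots,x_n]]/I$ and an injective Frobenius action on $E_R$, we write down a normal $F$-pure hypersurface $T$ in three more variables whose test ideal $\tau(T)$ defines its singular locus and satisfies $T/\tau(T)\cong R$. The given action on $E_R$ becomes the natural action on the tight closure of zero in the top local cohomology of $T$. This is a converse to the theorem of Vassilev \cite{Vassilev} that the quotient of an $F$-pure ring by its test ideal is $F$-pure, and it turns that theorem into a characterization of $F$-purity. One can also make $T$ factorial and, for perfect $K$, terminal. So these strong hypotheses put no restriction at all on the non-$F$-regular locus of an $F$-pure ring. By contrast, a terminal hypersurface in characteristic zero has $F$-regular reductions modulo all large primes \cite{Hara, MS}. In Theorem \ref{global} we prove the projective analogue: every Frobenius split projective scheme, together with its splitting, occurs as the singular locus of a terminal Frobenius split hypersurface of degree $N+1$ in some $\bP^N$.

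The construction combines two ideas from earlier work. Das and Schwede \cite[Example 3.2]{DS} computed that the $F$-different along the vertices of the cones over the Legendre family is the Hasse polynomial. We run this computation backwards, and choose a family of Calabi--Yau cones whose Hasse invariant is a prescribed element. We then add terms from a Frobenius power of the ideal of $R$, which do not change the action on $E_R$ but remove all the other singularities. Frobenius powers are used in a similar spirit by Musta\c{t}\u{a} and Yoshida \cite{MY}, who proved that every ideal of an $F$-finite regular local ring is the test ideal of a pair, and by Cascini, Tanaka and Witaszek \cite[Section 5]{CTW}, who added a power of a new variable to a supersingular cubic to obtain canonical threefolds that are not $F$-pure.

In Section 2 we collect the facts we need on Frobenius actions, supersingular plane cubics and discrepancies. In Section 3 we prove the local theorem and compare it with the condition of Enescu and Ma. Section 4 treats the projective case.

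\section{Frobenius actions, plane cubics and discrepancies}

The material in this section is known, and we include proofs where they are short. All rings are Noetherian of prime characteristic $p$. A {\it Frobenius action} on an $R$-module $M$ is an additive map $F\colon M\to M$ with $F(ru)=r^pF(u)$. A submodule $N$ is {\it $F$-stable} if $F(N)\subseteq N$. For a local ring $R$ we write $E_R$ for the injective hull of the residue field, and we identify $E_{R/I}$ with $\Ann_{E_R}I$.

\begin{theorem}[{\it cf.} Theorem 3.2 in \cite{Sharp}]
\label{sharp}
A local ring $R$ is $F$-pure if and only if there is an injective Frobenius action on $E_R$.
\end{theorem}

\begin{proposition}[{\it cf.} \cite{Katzman}]
\label{actions}
Let $(S,\n)$ be a complete regular local ring of dimension $n$, and let $F_S$ be the natural Frobenius action on $E_S=H^n_\n(S)$.
\begin{enumerate}
\item Let $I$ be a proper ideal. Every Frobenius action on $E_{S/I}$ is the restriction of $fF_S$ for some $f\in I^{[p]}:I$.
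\item If $0\neq g\in\n$, then $H^{n-1}_\n(S/gS)\cong\Ann_{E_S}g$, and the natural Frobenius action on this module is the restriction of $g^{p-1}F_S$.
\end{enumerate}
\end{proposition}
\begin{proof}
The Frobenius functor $F^*$ of $S$ is exact, and $F_S$ induces an isomorphism $F^*E_S\cong E_S$. This isomorphism takes $F^*(\Ann_{E_S}I)$ onto $\Ann_{E_S}I^{[p]}$. So a Frobenius action on $E_{S/I}$ amounts to an $S$-linear map $\Ann_{E_S}I^{[p]}\to\Ann_{E_S}I$. Such a map extends to an endomorphism of $E_S$, which is multiplication by some $f\in S$. Then $fI$ kills $\Ann_{E_S}I^{[p]}$, so $fI\subseteq I^{[p]}$ by Matlis duality. This proves (1). For (2), note that the maps $g^{p-1}F$, $F$, $F$ form an endomorphism of the exact sequence $0\to S\xrightarrow{g}S\to S/gS\to0$, and take local cohomology.
\end{proof}

\begin{proposition}[{\it cf.} \cite{HH90, HH94, Smith95, Smith97}]
\label{test}
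Let $(T,\m)$ be a complete Gorenstein local domain, let $\tau(T)$ be its test ideal, and let $0^*$ be the tight closure of zero in $E_T=H_\m^{\dim T}(T)$. Then $0^*$ is the largest proper submodule that is stable under the natural Frobenius action, and $\tau(T)=\Ann_T0^*$. If $T_c$ is regular, then a power of $c$ lies in $\tau(T)$.
\end{proposition}

The next lemma is how we will recognize test ideals. Its first step is the socle argument used in \cite{Ma}.

\begin{lemma}
\label{recognize}
Let $T$ be as in Proposition \ref{test}, and let $J$ be a nonzero proper ideal such that $\Spec T$ is regular outside $V(J)$. Suppose that $N=\Ann_{E_T}J$ is $F$-stable and that $F$ is injective on $N$. Then $T$ is $F$-pure, $\tau(T)=J$, and $0^*=N$.
\end{lemma}
\begin{proof}
The kernel of $F$ on $E_T$ is a submodule that meets $N$ trivially. Since $N$ contains the socle, the kernel is zero. So $T$ is $F$-pure by Theorem \ref{sharp}. As $J\neq0$, the submodule $N$ is proper, and hence $N\subseteq0^*$. Conversely, let $c\in J$ and $u\in0^*$. For large $e$ we have $c^{p^e}\in\tau(T)$, so $F^e(cu)=c^{p^e}F^e(u)=0$ and therefore $cu=0$. Thus $0^*=N$, and $\tau(T)=\Ann_TN=J$.
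\end{proof}

We need a pencil of plane cubics that crosses the supersingular locus transversally. Its existence goes back to Deuring and Igusa \cite{Igusa}. The argument below is that of Bhatt and Singh \cite[Section 3]{BS}.

\begin{lemma}
\label{cubic}
There are cubic forms $h,\mu\in\bF_p[y_1,y_2,y_3]$ such that $h$ defines a smooth plane curve, and the coefficient $H(t)\in\bF_p[t]$ of $(y_1y_2y_3)^{p-1}$ in $(h+t\mu)^{p-1}$ has a simple zero at $t=0$.
\end{lemma}
\begin{proof}
There is a supersingular elliptic curve over $\bF_p$ \cite[Theorem 4.1]{Waterhouse}. Let $h$ be a plane cubic equation for it, and put $\fy=(y_1,y_2,y_3)$. By \cite[Proposition IV.4.21]{Hartshorne}, the coefficient of $(y_1y_2y_3)^{p-1}$ in $h^{p-1}$ is zero. This is the only monomial of degree $3(p-1)$ outside $\fy^{[p]}$, so $h^{p-1}\in\fy^{[p]}$.

Let $k\le p-1$ be the least integer with $h^k\in\fy^{[p]}$. Since $h^{k-1}\notin\fy^{[p]}$, there is a monomial $\mu$ of degree $3(p-k)$ such that $(y_1y_2y_3)^{p-1}$ has nonzero coefficient in $h^{k-1}\mu$. We claim that $k=p-1$. This is clear if $p=2$. If $p=3$ it holds because $h$ is not a cube. If $p\geq5$, the partial derivatives of $h$ are a regular sequence of three quadrics, so the ideal they generate contains $\fy^4$. Differentiating the relation $h^k\in\fy^{[p]}$ then gives $h^{k-1}\fy^4\subseteq\fy^{[p]}$. Hence $\deg\mu\le3$, which proves the claim.

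So $\mu$ is a cubic. We have $H(0)=0$, and $H'(0)$ is $p-1$ times the coefficient of $(y_1y_2y_3)^{p-1}$ in $h^{p-2}\mu$, which is nonzero.
\end{proof}

Finally we recall how to compute discrepancies on a hypersurface. Let $A$ be a polynomial or power series ring in $z_1,\dots,z_m$ over a perfect field, and let $T=A/gA$ be a normal domain with fraction field $L$. All the rings involved are $F$-finite, and we use absolute K\"ahler differentials, so $\Omega_A$ is free on $dz_1,\dots,dz_m$. The residue form
\[
\omega=\pm\frac{dz_1\wedge\cdots\wedge\widehat{dz_i}\wedge\cdots\wedge dz_m}{\partial g/\partial z_i}
\]
is independent of the index $i$ with $\partial g/\partial z_i\neq0$ in $T$, and it generates $\omega_T$.

Let $D$ be a prime divisor on a normal scheme that is proper and birational over $\Spec T$. Let $V$ be its local ring, $v$ its valuation, and $u$ a uniformizer. The module $\Omega_V$ is free with a basis of the form $du,dw_2,\dots,dw_{m-1}$. Let $\Lambda\subseteq\Omega_L$ be the $V$-span of $du/u,dw_2,\dots,dw_{m-1}$. For $\eta\in\bigwedge^k\Omega_L$, let $\ord\eta$ be the supremum of the integers $j$ with $\eta\in u^j\bigwedge^k\Lambda$. Since $da/a\in\Lambda$ for every $a\in L^\times$, we have
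\begin{equation}
\label{ord}
\ord(da)\geq v(a),\qquad \ord(\eta\wedge\eta')\geq\ord\eta+\ord\eta'.
\end{equation}
The discrepancy of $D$ is the order of vanishing of $\omega$ along $D$, which is $\ord\omega-1$. One says that $T$ is {\it terminal} if every exceptional $D$ has positive discrepancy. This is automatic for divisors centered in the regular locus. So $T$ is terminal as soon as $\ord\omega\geq2$ for all $D$ centered in the singular locus.

\section{main result}

By Cohen's structure theorem, a complete local ring of characteristic $p$ can be written as $K[[x_1,\dots,x_n]]/I$. After adding variables and killing them, we may assume that $I$ has height at least three. So by Theorem \ref{sharp}, the following result applies to every complete $F$-pure local ring.

\begin{theorem}
\label{main}
Let $S=K[[x_1,\dots,x_n]]$ with $K$ a field of characteristic $p>0$, let $I$ be a nonzero proper ideal, and let $R=S/I$. Fix an injective Frobenius action on $E_R$. Put $A=S[[y_1,y_2,y_3]]$ and $J=IA+(y_1,y_2,y_3)$. Then there is an element $g\in J^2$ such that $T=A/gA$ has the following properties.
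\begin{enumerate}
\item $T$ is a normal $F$-pure domain with singular locus $V(JT)$.
\item $\tau(T)=JT$. In particular, $T/\tau(T)\cong R$.
\item The tight closure of zero in the top local cohomology module of $T$, with its natural Frobenius action, is isomorphic to $E_R$ with the given action.
\item If $\height I\geq2$, then $T$ is a unique factorization domain. If $\height I\geq3$ and $K$ is perfect, then $T$ is terminal.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\n$ be the maximal ideal of $S$. By Proposition \ref{actions}, the given action is the restriction of $fF_S$ for some $f\in I^{[p]}:I$. Since $fI\subseteq\n I$ and $I\neq0$, we have $f\in\n$. Let $h$, $\mu$ and $H$ be as in Lemma \ref{cubic}. As $H$ has a simple zero at the origin, it has a compositional inverse in $t\bF_p[[t]]$. Hence there is $\theta\in\n$ with
\[
H(\theta)=f.
\]

Next we choose $c_1,\dots,c_n\in I$ generating an ideal with the same radical as $I$. To do so, pick $c_i\in I$ outside those minimal primes of $(c_1,\dots,c_{i-1})$ that do not contain $I$. By induction, a prime that contains $c_1,\dots,c_i$ but not $I$ has height at least $i$. For $i=n$ there is no such prime, because $\n$ contains $I$. We define
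\begin{equation}
\label{g}
g=h(y_1,y_2,y_3)+\theta\,\mu(y_1,y_2,y_3)+\sum_{j=1}^nx_jc_j^p.
\end{equation}
This is a nonzero element of $J^2$. Its partial derivatives are
\[
\frac{\partial g}{\partial x_j}=c_j^p+\frac{\partial\theta}{\partial x_j}\,\mu,\qquad
\frac{\partial g}{\partial y_i}=\frac{\partial h}{\partial y_i}+\theta\,\frac{\partial\mu}{\partial y_i}.
\]

We first determine the singular locus. Let $\fa$, $\fb$ and $\fy$ be the ideals of $T$ generated by the $\partial g/\partial x_j$, the $\partial g/\partial y_i$ and the $y_i$, respectively. In $T$ we have
\[
h=-\theta\mu-\sum_jx_j\Big(\frac{\partial g}{\partial x_j}-\frac{\partial\theta}{\partial x_j}\,\mu\Big)\in\fa+\n\fy^3,
\qquad
\frac{\partial h}{\partial y_i}\in\fb+\n\fy^2.
\]
Because $h$ defines a smooth curve, for large $e$ every form of degree $e$ in $\bF_p[y_1,y_2,y_3]$ lies in the ideal generated by $h$ and its partial derivatives. Therefore
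\[
\fy^e\subseteq h\,\fy^{e-3}+\sum_i\frac{\partial h}{\partial y_i}\,\fy^{e-2}\subseteq\fa\fy^{e-3}+\fb\fy^{e-2}+\n\fy^e,
\]
and Nakayama's lemma gives
\begin{equation}
\label{jac}
\fy^e\subseteq\fa\fy^{e-3}+\fb\fy^{e-2}.
\end{equation}

Let $Q$ be a prime of $A$ containing $g$ such that $T_Q$ is not regular. Then $g\in Q^2A_Q$, so all the partial derivatives of $g$ lie in $Q$. By (\ref{jac}), $Q$ contains $y_1,y_2,y_3$. The formula for $\partial g/\partial x_j$ then shows that $Q$ contains every $c_j$, and hence $J$. Conversely, $T$ is singular at every prime containing $J$, since $g\in J^2$. So the singular locus is $V(JT)$, and it has codimension $\height I+2\geq3$ in $\Spec T$. By Serre's criterion $T$ is normal, and hence a domain. If $\height I\geq2$, then $T$ is a hypersurface that is regular in codimension three, so it is factorial by Grothendieck's theorem \cite[XI, 3.14]{SGA2}.

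We now compute the Frobenius action. Write $x=x_1\cdots x_n$ and $y=y_1y_2y_3$. The power $(h+\theta\mu)^{p-1}$ is a form of degree $3(p-1)$ in $y_1,y_2,y_3$. All its monomials other than $y^{p-1}$ lie in $(y_1^p,y_2^p,y_3^p)$, and the coefficient of $y^{p-1}$ is $H(\theta)=f$. The last sum in (\ref{g}) lies in $J^{[p]}$. Thus
\begin{equation}
\label{hasse}
g^{p-1}\equiv fy^{p-1}\pmod{J^{[p]}}.
\end{equation}
Consider the map of top local cohomology modules
\[
\iota\colon E_S\to E_A,\qquad \Big[\frac{a}{x^s}\Big]\mapsto\Big[\frac{a}{x^sy}\Big].
\]
It identifies $E_S$ with the annihilator of $(y_1,y_2,y_3)$. Hence it identifies $E_R$ with $\Ann_{E_A}J=\Ann_{E_T}JT$. Let $\eta=[a/x^s]\in E_R$. Since $J$ kills $\iota(\eta)$, the ideal $J^{[p]}$ kills $F_A(\iota(\eta))$. By Proposition \ref{actions} and (\ref{hasse}), the natural Frobenius action on $E_T$ sends $\iota(\eta)$ to
\[
g^{p-1}\Big[\frac{a^p}{x^{ps}y^p}\Big]=\Big[\frac{fy^{p-1}a^p}{x^{ps}y^p}\Big]=\Big[\frac{fa^p}{x^{ps}y}\Big]=\iota\big(fF_S(\eta)\big).
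\]
So $\Ann_{E_T}JT$ is $F$-stable, and the action on it is the given action on $E_R$, which is injective. Lemma \ref{recognize} now shows that $T$ is $F$-pure and that (2) and (3) hold.

It remains to show that $T$ is terminal when $K$ is perfect and $\height I\geq3$. Let $v$ be the valuation of a divisor centered in $V(JT)$. Let $P\supseteq I$ be its center on $S$, and put $c=\height P\geq3$. If $s_1,\dots,s_c$ is a regular system of parameters of $S_P$, then $ds_1,\dots,ds_c$ is part of a basis of the free module $\Omega_{S_P}$ of rank $n$, and $v(s_i)\geq1$ for all $i$. By (\ref{ord}), every element of $\bigwedge^n\Omega_{S_P}$ has order at least $c$, and every element of $\bigwedge^{n-1}\Omega_{S_P}$ has order at least $c-1$.

Put $a=\min_iv(y_i)$, which is finite. By (\ref{jac}), either $v(\partial g/\partial y_i)\le2a$ for some $i$, or $v(\partial g/\partial x_j)\le3a$ for some $j$. In the first case we write $\omega$ with denominator $\partial g/\partial y_i$. The numerator consists of all the $dx$'s and two of the $dy$'s, so
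\[
\ord\omega\geq c+2a-2a=c.
\]
In the second case we write $\omega$ with denominator $\partial g/\partial x_j$. The numerator consists of $n-1$ of the $dx$'s and all three $dy$'s, so
\[
\ord\omega\geq(c-1)+3a-3a=c-1.
\]
In both cases $\ord\omega\geq2$, as required.
\end{proof}

\begin{corollary}
\label{characterization}
Let $R$ be a complete local ring of characteristic $p>0$. The following are equivalent.
\begin{enumerate}
\item $R$ is $F$-pure.
\item $R\cong T/\tau(T)$ for a complete Gorenstein $F$-pure local domain $T$.
\item $R\cong T/\tau(T)$ for a complete factorial $F$-pure hypersurface $T$ whose singular locus is $V(\tau(T))$.
\end{enumerate}
If the residue field of $R$ is perfect, one may require in {\rm(3)} that $T$ be terminal.
\end{corollary}
\begin{proof}
Theorems \ref{sharp} and \ref{main} give $(1)\Rightarrow(3)$ and the last assertion, and $(3)\Rightarrow(2)$ is trivial. If (2) holds, then $E_R=\Ann_{E_T}\tau(T)=0^*$ by Proposition \ref{test} and Matlis duality. The natural Frobenius action on this module is injective because $T$ is $F$-pure. So $R$ is $F$-pure by Theorem \ref{sharp}.
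\end{proof}

\begin{remark}
\label{same dimension}
The condition of Enescu and Ma is forced if one asks that $T$ have the same dimension as $R$. Indeed, let $T$ be a complete Gorenstein $F$-pure local ring, and let $R=T/J$ be reduced and equidimensional with $\dim R=\dim T$ and $J\neq0$. Put $J'=0:J$. Since $T$ is reduced and $J$ is an intersection of minimal primes, we have $J\cap J'=0$ and $J=0:J'$. So $J'R\cong\Hom_T(R,T)$ is a canonical ideal of $R$. By Matlis duality, $\Ann_{E_T}J=J'E_T$ and $\Ann_{E_T}J'=JE_T$, and these submodules are clearly $F$-stable. Their intersection is $E_{R/J'R}$, so $R/J'R$ is $F$-pure by Theorem \ref{sharp}.
\end{remark}

The next example shows that the dimension must go up in general, and it illustrates how explicit the construction is.

\begin{example}[{\it cf.} the example in Section 3 of \cite{Ma}]
Let $R=K[[x_1,\dots,x_n]]/I$, where $I=(x_ix_j\mid i\neq j)$ and $n\geq3$. This ring is $F$-pure and not Gorenstein, and Ma shows that it has no canonical ideal with $F$-pure quotient. By Remark \ref{same dimension}, it is not a quotient of any complete one-dimensional Gorenstein $F$-pure local ring.

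The element $f=(x_1\cdots x_n)^{p-1}$ defines an injective action on $E_R$. The elementary symmetric polynomials $e_2,\dots,e_n$ generate $I$ up to radical, so we may take $c_1=0$ and $c_j=e_j$ for $j\geq2$. For $p=2$ we may also take $h=y_1^3+y_2^3+y_3^3$ and $\mu=y_1y_2y_3$, so that $H(t)=t$. Then
\[
y_1^3+y_2^3+y_3^3+x_1\cdots x_n\,y_1y_2y_3+x_2e_2^2+\cdots+x_ne_n^2
\]
defines a factorial $F$-pure hypersurface $T$ with $T/\tau(T)\cong R$. It is terminal when $n\geq4$ and $K$ is perfect.
\end{example}

\begin{remark}
In Theorem \ref{main} we have $\dim T-\dim R=\height I+2$, which grows with the embedding codimension of $R$. If $T$ is only required to be Gorenstein, we do not know how small this difference can be made. In particular, we do not know whether it can be bounded in terms of $\dim R$.
\end{remark}

\section{the projective case}

Throughout this section $k$ is an algebraically closed field of characteristic $p>0$. A {\it Frobenius splitting} of a $k$-scheme $Z$ is an $\cO_Z$-linear map $\varphi\colon F_*\cO_Z\to\cO_Z$ with $\varphi(1)=1$. A scheme that has one is reduced. An ideal sheaf $\mathcal{I}$ is {\it compatible} with $\varphi$ if $\varphi(F_*\mathcal{I})\subseteq\mathcal{I}$.

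For a polynomial ring $B$ over $k$ we write $\Tr_B\colon F_*B\to B$ for the standard generator of $\Hom_B(F_*B,B)$. It sends the $(p-1)$st power of the product of the variables to $1$, and it sends the other monomials with all exponents less than $p$ to $0$. We use the following facts from \cite{Fedder}. Every $B$-linear map $F_*B\to B$ has the form $\Tr_B(f\,\cdot\,)$. This map has image in an ideal $\fa$ if and only if $f\in\fa^{[p]}$, and it preserves $\fa$ if and only if $f\in\fa^{[p]}:\fa$.

The element $\theta$ of Section 3 is a power series and is not homogeneous. So we replace the pencil of cubics by a family in more variables, whose Hasse invariant can be read off directly.

\begin{lemma}
\label{blocks}
Let $S$ be a ring of characteristic $p$. For $1\le\alpha\le r$ and $1\le j\le p-1$, let $l_{\alpha j}\in S$ and let $y_{\alpha j}$ be variables. Let $y$ be the product of all these variables, and put
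\[
m_{\alpha j}=y_{\alpha j}^{p-1}\prod_{\beta\neq\alpha}\prod_{i=1}^{p-1}y_{\beta i},\qquad g_0=\sum_{\alpha,j}l_{\alpha j}m_{\alpha j}.
\]
Then, modulo the $p$th powers of the variables,
\[
g_0^{p-1}\equiv-\Big(\sum_{\alpha=1}^r\prod_{j=1}^{p-1}l_{\alpha j}\Big)y^{p-1}.
\]
\end{lemma}
\begin{proof}
Consider a product of $p-1$ of the monomials $m_{\beta i}$ in which every variable has exponent less than $p$. Suppose $m_{\alpha j}$ is one of the factors. Then no other factor can involve $y_{\alpha j}$, so every other factor is $m_{\alpha i}$ for some $i\neq j$. The same reasoning applies to each factor, so the factors are exactly $m_{\alpha1},\dots,m_{\alpha,p-1}$. Their product is $y^{p-1}$, and it occurs in the expansion of $g_0^{p-1}$ with multinomial coefficient $(p-1)!=-1$.
\end{proof}

\begin{theorem}
\label{global}
Let $Z$ be a nonempty projective $k$-scheme with a Frobenius splitting $\varphi$. Then there are a hypersurface $X\subseteq\bP^N_k$ of degree $N+1$ and a closed embedding $Z\subseteq X$ with the following properties.
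\begin{enumerate}
\item $X$ is a normal, locally factorial, terminal variety with singular locus $Z$.
\item $X$ has a unique Frobenius splitting. It is compatible with $Z$, and it induces $\varphi$ on $Z$.
\item The test ideal of $X$ is the ideal sheaf of $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a very ample line bundle $\mathcal{L}$ on $Z$ such that
\[
R=k\oplus\bigoplus_{m>0}H^0(Z,\mathcal{L}^m)
\]
is generated in degree one. Write $R=S/I$ with $S=k[x_0,\dots,x_n]$, and let $\delta\geq1$ be such that $I$ is generated in degrees at most $\delta$. Twisting $\varphi$ by $\mathcal{L}^m$ gives maps $R_{pm}\to R_m$. Together with the zero map in degrees not divisible by $p$, they define a homogeneous splitting $\varphi_R\colon F_*R\to R$. Since $F_*S$ is a graded free $S$-module, $\varphi_R$ is induced by $\Tr_S(f\,\cdot\,)$ for a form $f\in I^{[p]}:I$ of degree $(p-1)(n+1)$.

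Each term of $f$ is a product of $p-1$ forms of degree $n+1$. So we can write
\[
-f=\sum_{\alpha=1}^r\prod_{j=1}^{p-1}l_{\alpha j},\qquad l_{\alpha j}\in S_{n+1}.
\]
Put $s=r(p-1)$ and $N=n+s$. By adding zero summands we may assume that $s\geq p+3$ and $N\geq p\delta$. Let $B=S[y_{\alpha j}]$, which is the homogeneous coordinate ring of $\bP^N$. Let $\fy$ be the ideal generated by the $s$ new variables, and let $J=IB+\fy$. This ideal defines $Z$ in $\bP^N$. The monomials $m_{\alpha j}$ of Lemma \ref{blocks} have degree $s$, so $g_0$ is a form of degree $N+1$ lying in $\fy^s$.

Let $b_0,\dots,b_e$ be a basis of the degree $\delta$ part of $J$. These forms generate the ideal sheaf of $Z$. Let $X$ be defined by
\[
g=g_0+\sum_{i=0}^eb_i^p\ell_i,
\]
where the $\ell_i$ are general forms of degree $N+1-p\delta\geq1$.

We spell out what generality gives us. Let $U$ be one of the standard affine charts of $\bP^N$, with coordinates $z_1,\dots,z_N$, and dehomogenize all forms. Then
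\begin{equation}
\label{derivative}
\frac{\partial g}{\partial z_j}=\frac{\partial g_0}{\partial z_j}+\sum_ib_i^p\,\frac{\partial\ell_i}{\partial z_j}.
\end{equation}
Let $\Gamma\subseteq U\times\bP^e$ be the closure of the graph of the map $(b_0:\dots:b_e)$ on $U\setminus Z$. Let $\Gamma_Z$ be the part of $\Gamma$ lying over $Z$, so that $\dim\Gamma_Z\le N-1$. We claim that for general $\ell_i$:
\begin{itemize}
\item[(a)] $g$ and its partial derivatives have no common zero on $U\setminus Z$;
\item[(b)] the $N$ expressions $\sum_i\beta_i^p\,(\partial\ell_i/\partial z_j)(q)$, for $1\le j\le N$, have no common zero $(q,\beta)$ on $\Gamma_Z$.
\end{itemize}
Indeed, the value and the first derivatives of each $\ell_i$ at a given closed point can be prescribed arbitrarily. So a common zero at a fixed closed point imposes $N+1$ independent affine linear conditions on $(\ell_0,\dots,\ell_e)$ in case (a), and $N$ independent linear conditions in case (b). The points vary in families of dimension at most $N$ and $N-1$ respectively. Hence the bad choices of $(\ell_0,\dots,\ell_e)$ lie in a proper closed subset, which proves the claim. We choose the $\ell_i$ so that (a) and (b) hold on every chart.

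By (a), $g$ is nonzero and $X$ is smooth outside $Z$. Since $g\in J^2$, the singular locus of $X$ is exactly $Z$. It has codimension at least $s-1\geq4$ in $X$. So the connected hypersurface $X$ is a normal variety, and it is locally factorial by \cite[XI, 3.14]{SGA2}.

By Lemma \ref{blocks} we have $g^{p-1}\equiv fy^{p-1}\pmod{J^{[p]}}$, and clearly $fy^{p-1}J\subseteq J^{[p]}$. Therefore $\Psi=\Tr_B(g^{p-1}\,\cdot\,)$ preserves both $gB$ and $J$. For $a\in S$ we have
\[
\Psi(a)\equiv\Tr_B(fy^{p-1}a)=\Tr_S(fa)\pmod J,
\]
so $\Psi$ induces $\varphi_R$ on $B/J=R$. Now $\Psi(1)$ has degree zero and is congruent to $1$ modulo $J$, so $\Psi(1)=1$. Localizing and taking degree zero parts, we get a splitting $\psi$ of $X$ that is compatible with $Z$ and induces $\varphi$. As $\omega_X\cong\cO_X$, duality gives $\mathcal{H}om(F_*\cO_X,\cO_X)\cong F_*\cO_X$. Hence $\psi$ generates this sheaf over $F_*\cO_X$, and it is the only splitting of $X$. This proves (2).

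The test ideal $\tau$ of $X$ is the smallest nonzero ideal sheaf compatible with the generator $\psi$ (see \cite{Schwede09, Schwede10}). So $\tau$ is contained in the ideal sheaf of $Z$. It is radical because it is compatible with a splitting, and it is the unit ideal on the smooth locus $X\setminus Z$. This proves (3).

Finally we show that $X$ is terminal. Let $v$ be the valuation of a divisor centered in $Z$. The $y_{\alpha j}$ vanish on $Z$, so the center meets a chart $U$ of the form $x_i\neq0$. The coordinates of $U$ include all $s$ of the variables $y_{\alpha j}$. Put $a=\min_iv(b_i)\geq1$, and say $a=v(b_0)$. The $b_i$ generate the ideal of $Z$ on $U$, so $v(y_{\alpha j})\geq a$ for all $\alpha$ and $j$. The functions $b_i/b_0$ lie in the valuation ring, and they determine a center of $v$ on $\Gamma_Z$. By (b), there is an index $j$ for which $\sum_i(b_i/b_0)^p\,\partial\ell_i/\partial z_j$ is a unit of the valuation ring. On the other hand $\partial g_0/\partial z_j\in\fy^{s-1}$ has value at least $(s-1)a>pa$. So (\ref{derivative}) gives $v(\partial g/\partial z_j)=pa$. If we write $\omega$ with this denominator, the numerator contains at least $s-1$ of the differentials $dy_{\alpha i}$. By (\ref{ord}),
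\[
\ord\omega\geq(s-1)a-pa\geq2.
\]
So $X$ is terminal.
\end{proof}

We end by relating these results to $F$-adjunction. Schwede \cite{Schwede09} attaches to each normal center of $F$-purity $W$ of a Gorenstein $F$-pure variety an effective $\mathbb{Q}$-divisor on $W$, now called the $F$-different. Das and Schwede \cite{DS} ask what this divisor is and where it comes from. When $W$ is a log canonical center, they compare it with the different of birational geometry and with a moduli part. Theorem \ref{global} shows that for general centers there is no constraint. Every normal projective variety with a Frobenius splitting is a center of $F$-purity of a Calabi--Yau hypersurface that has no log canonical centers in its singular locus, and the $F$-different is the $\mathbb{Q}$-divisor of the given splitting. Since $Z$ need not be connected, any finite collection of such varieties occurs in a single hypersurface.

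\end{document}
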